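\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The length of the greedy travelling salesman tour\\ through random points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\maketitle

\begin{abstract}
The greedy, or multi-fragment, heuristic for the travelling salesman problem repeatedly adds the
shortest edge that creates neither a vertex of degree three nor a premature cycle. We prove that it
obeys a Beardwood--Halton--Hammersley law. For $n$ independent points in $\R^d$, $d\ge2$, with any
common compactly supported law, the length of the tour divided by $n^{1-1/d}$ converges almost surely
to $\beta\int f^{1-1/d}$. Here $f$ is the density of the absolutely continuous part of the law and
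$\beta$ depends only on $d$. Deviations from the limit have exponentially small probability, and the
convergence extends to unbounded supports under a moment condition. The main step is to show that the
test for cycles, although not local by definition, is almost always decided within a bounded
multiple of the typical distance between neighbouring points.
\end{abstract}

\section{Introduction}

In 1959, Beardwood, Halton and Hammersley \cite{BHH} determined the asymptotic length of the shortest
tour through $n$ independent random points with a common compactly supported law in $\R^d$. Divided
by $n^{1-1/d}$, it converges almost surely to $\beta_{\mathrm{opt}}\int f^{1-1/d}$, where $f$ is the
density of the absolutely continuous part of the law and $\beta_{\mathrm{opt}}>0$ depends only on $d$.
Steele \cite{Steele} obtained laws of this kind for a general class of subadditive functionals.
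Subadditivity usually comes from optimality, so his theory does not cover the tours built by the
common heuristics.

One of the most widely used of these is the greedy heuristic \cite{Bentley,JM}. It goes through the
pairs of points in increasing order of distance, and keeps every pair that can still be part of a tour
with those already kept. In the worst case it loses a factor of order $\log n$ \cite{BH}. On large
uniform samples in the square, experiments show a stable excess of about 14 percent over the
Held--Karp lower bound \cite{JM}. Frieze and Pegden \cite{FP} proved, assuming
$\mathrm{P}\ne\mathrm{NP}$, that it loses at least a constant factor on discretized uniform samples.
To our knowledge it has remained open whether the normalized length converges, even for the uniform
law on the square.

The closest earlier result is due to Avis, Davis and Steele \cite{ADS}, who in 1988 proved such a
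limit law for the greedy \emph{matching}. There the fate of a pair is decided by the shorter pairs
adjacent to it. For tours one must also know whether the two points are the ends of the same path, and
this path may be arbitrarily long. A change at one place can therefore jump to distant places and
multiply. The general laws of large numbers for stabilizing functionals \cite{PY} take as a hypothesis
that such long-range effects are absent.

We prove the limit law for the greedy tour in every dimension $d\ge2$, for every distribution covered
by \cite{BHH}, and also for unbounded supports under a moment condition. We obtain the limiting
distribution of the edge lengths as well.

Our proof does not bound the lengths of the paths. It uses pairs already rejected by the cycle test as
shortcuts along them. The edges that no shortcut bypasses offer many places where a path can be cut,
by adding a bounded number of points, without disturbing the other accepted edges. This forces the
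shortened paths to be small. The remaining tools are known. Discarding the long edges by a packing
bound is as in \cite{ADS}. Showing that an event is unlikely because it admits many recognizable local
modifications is a technique from percolation theory, see for example \cite{DST}. The chains in
Section~\ref{sec:second} are a variant of the descending chains of \cite{HM,DL}.

The proof gives no closed form for the constant. It also does not apply to the nearest neighbour
heuristic, where the order of nearby decisions depends on the whole route.

\section{Model}

Fix $d\ge2$. We write $B(x,\rho)$ for the closed Euclidean ball. A \emph{configuration} is a finite
family of points in $\R^d$, and the length of a pair $\{x,y\}$ is $|x-y|$.

To break ties, every point carries a label, and pairs of equal length are ordered lexicographically
by their labels. Thus the order of two pairs does not depend on the other points. The points of a
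sample $Z_1,\dots,Z_n$ are labelled by their indices. Points of Poisson processes get independent
uniform labels, which leads to the same law once we condition on their number. Labels are suppressed
in the notation.

\subsection{Discrete time model}

Start with no edges on a configuration $X$, and examine its pairs in increasing order of length. Each
pair receives one of three \emph{statuses}:
\begin{itemize}
\item it is \emph{blocked} if one of its points already has degree 2;
\item it is \emph{vetoed} if it is not blocked, but its points are already joined by a path of edges;
\item otherwise it is \emph{accepted}, and becomes an edge.
\end{itemize}
At every stage the components are paths, possibly single vertices, which we call \emph{fragments}. In
the end one fragment remains. Joining its two ends gives the greedy tour, whose length we denote by
$G(X)$.

\subsection{Continuous time model}

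We now examine each pair at the time equal to its length. The state \emph{at time $t$} is the state
after all pairs of length strictly less than $t$ have been examined. Let $\deg_t(x)$ be the degree of
$x$ at time $t$, and for $U\subset\R^d$ put
\[
N_t(X;U):=\sum_{x\in X\cap U}\Bigl(1-\frac{\deg_t(x)}{2}\Bigr).
\]
Each fragment contributes 1 in total, so $N_t(X):=N_t(X;\R^d)$ is the number of fragments. Hence, for
nonempty $X$, exactly $N_t(X)-1$ accepted pairs have length at least $t$, and
\begin{equation}\label{eq:length}
0\le G(X)-\int_0^\infty\bigl(N_t(X)-1\bigr)\dd t\le\operatorname{diam}X .
\end{equation}

Two points at distance less than $t$ that both have degree at most 1 at time $t$ lie in the same
fragment, since otherwise their pair would have been accepted. This gives the packing bound
\begin{equation}\label{eq:pack}
N_t(X;U)\le1\qquad\text{whenever }\operatorname{diam}U<t .
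\end{equation}

\section{Result and sketch of proof}

Let $Z_1,Z_2,\dots$ be independent points with a common law $\mu$ on $\R^d$. Let $f$ be the density of
the absolutely continuous part of $\mu$, and write $\mathcal Z_n=(Z_1,\dots,Z_n)$.

\begin{thm}
There is a nonincreasing function $\varphi:(0,\infty)\to[0,1]$, depending only on $d$, such that
$\beta:=\int_0^\infty\varphi(r)\dd r$ is positive and finite and the following hold.

(a) For every $\mu$ and all $r,\varepsilon>0$ there is $c>0$ such that, for all large $n$,
\[
\pr\left(\left|\frac{N_{rn^{-1/d}}(\mathcal Z_n)}{n}
-\int_{\{f>0\}}f(z)\,\varphi\bigl(rf(z)^{1/d}\bigr)\dd z\right|>\varepsilon\right)\le e^{-cn}.
\]

(b) If $\E|Z_1|^q<\infty$ for some $q>d/(d-1)$, then
\[
\frac{G(\mathcal Z_n)}{n^{1-1/d}}\longrightarrow\beta\int_{\R^d}f(z)^{1-1/d}\dd z
\qquad\text{almost surely.}
\]
If $\mu$ has compact support, then for every $\varepsilon>0$ the probability that the two sides differ
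by more than $\varepsilon$ decays exponentially in $n$.
\end{thm}

For the uniform law on the unit cube, part (a) says that $\varphi(r)$ is the limiting proportion of
edges of the tour with length at least $rn^{-1/d}$.

Together with \cite{BHH}, part (b) shows that the ratio of the greedy length to the optimal length
converges almost surely to $\beta/\beta_{\mathrm{opt}}$. The limit is the same for all compactly
supported laws that are not purely singular.

\subsection{Sketch of proof}

Rescale space by $n^{1/d}$. By (\ref{eq:length}) and (\ref{eq:pack}) it is enough to follow the process
up to a fixed time $r$.

A vetoed pair certifies that its two points are connected. So to see that two points are the ends of
one fragment, we need only follow its \emph{skeleton}, which uses earlier vetoed pairs as shortcuts.
In the preliminary steps we show that a long skeleton can be cut at many places.

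In the first step we consider a skeleton that reaches distance $m$ from one of its ends. It has of
order $m$ possible cuts. Each costs a constant factor in probability, and the place of the cut can be
read off from the result. This gains a factor $1/m$, and repeating the argument gains any power of
$1/m$. In the second step we deduce that, in most of a large cube, the process agrees with the process
run on that cube alone. In the third step we add up the contributions of the cubes.

\section{Preliminary steps}

Until the last step of the proof, $r>0$ and $\Lambda>1$ are fixed.

\subsection{The skeleton of a fragment}

When a pair is vetoed, its points are the two ends of a fragment. We say that this fragment is
\emph{sealed} at that moment. It may later merge into a larger one. An edge present at time $t$ is
\emph{exposed} at time $t$ if it belongs to no fragment sealed before $t$. An exposed edge is
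\emph{cuttable} if at least one of its points already had degree 1 when the edge was accepted.

Let $t\le r$ and $\deg_t(x)\le1$. Let $F$ be the fragment of $x$ at time $t$, and let $y$ be its other
end, with $y=x$ if $F$ is a single vertex. Walking along $F$ from $x$, list its exposed edges as
$g_i=\{a_i,b_i\}$, $1\le i\le s$, where $a_i$ is met before $b_i$. Put $b_0=x$ and $a_{s+1}=y$.

\begin{lemma}\label{lem:skeleton}
(i) For $0\le i\le s$, either $b_i=a_{i+1}$, or the pair $\{b_i,a_{i+1}\}$ was vetoed before time $t$.

(ii) For $1\le i<s$, at least one of $g_i$, $g_{i+1}$ is cuttable.
\end{lemma}

\begin{proof}
Fragments change only by merging. So two fragments, possibly taken at different times, are nested or
have no common vertex. The maximal sealed fragments inside $F$ are therefore vertex-disjoint subpaths,
and their edges are exactly the edges of $F$ that are not exposed. After the exposed edges are removed
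from $F$, each component is a single vertex or one of these subpaths. This proves (i).

Suppose that $g_i$ is not cuttable, and let $g$ be the next edge of $F$. Then $g$ was accepted after
$g_i$, so every fragment that contains $g$ contains $g_i$. Hence $g$ is exposed, and $g=g_{i+1}$. It is
cuttable because $b_i$ had degree 1 when it was accepted.
\end{proof}

We call $x,a_1,b_1,\dots,a_s,b_s,y$, with repetitions omitted, the \emph{skeleton} of $F$. Its steps
are accepted or vetoed pairs of length less than $t$. In particular $|a_1-x|\le r$ and
$|a_{i+1}-a_i|\le2r$. For $\rho>0$ define the event
\[
A(x,t,\rho):=\bigl\{\deg_t(x)\le1\text{ and }|a_i-x|>\rho\text{ for some }1\le i\le s\bigr\}.
\]
On this event let $i(\rho)$ be the first such index, so that
\begin{equation}\label{eq:first}
|a_i-x|\le\rho+2r\qquad\text{for }i\le i(\rho).
\end{equation}
If $\deg_t(x)\le1$ and $A(x,t,\rho)$ fails, the whole skeleton lies in $B(x,\rho+2r)$.

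\subsection{Cutting a fragment}

Let $u,u'\in X$ with $0<|u-u'|\le r$. Let $W$ consist of two nonempty sequences of new points
$v_1,\dots,v_w$ and $v'_1,\dots,v'_{w'}$. Call the edges of the paths $uv_1\dots v_w$ and
$u'v'_1\dots v'_{w'}$ \emph{links}, and call $v_w$ and $v'_{w'}$ the \emph{tips}. We say that $W$ is a
\emph{wiring} for $(u,u')$ if
\begin{itemize}
\item[(W1)] every link is shorter than every pair of $X\cup W$ that is not a link and has a point in
$W\cup\{u,u'\}$;
\item[(W2)] the tips are at distance greater than $r$ from each other and from $X$.
\end{itemize}
In particular, all links are shorter than $|u-u'|$.

\begin{lemma}\label{lem:cut}
Let $g=\{u,u'\}$ be cuttable in $X$ at time $t\le r$, and let $W$ be a wiring for $(u,u')$.

(i) The edges of $X\cup W$ at time $t$ are those of $X$, with $g$ removed and the links added.

(ii) A fragment sealed in $X\cup W$ before time $t$ is sealed in $X$ by the same pair.

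(iii) Suppose that $X$ satisfies $A(x,t',\rho)$, where $t'\le t$ and $x\notin\{u,u'\}$, and that $g$ is
not among the corresponding edges $g_1,\dots,g_{i(\rho)}$. Then $X\cup W$ satisfies $A(x,t',\rho)$.
\end{lemma}

\begin{proof}
Let $H$ be the edge set claimed in (i). It is a union of disjoint paths, and all its edges are shorter
than $t$. We go through the pairs $e$ of $X\cup W$ of length less than $t$ in order, assuming that the
pairs accepted so far are exactly the earlier members of $H$. Since the links precede $g$, every point
of $X$ has at this moment at least the degree that it has in the run on $X$.

If $e\in H$, then $e$ is accepted, because $H$ has no cycle and no vertex of degree 3. For $e\notin H$
there are four cases.
\begin{itemize}
\item Suppose that $e$ has a point in $W$. By (W2), it has a point in $W$ that is not a tip. By (W1),
both links at that point precede $e$. So $e$ is blocked.
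\item Suppose that $e=g$. As $g$ is cuttable, one of $u,u'$ has an earlier edge from the run on $X$. It
also has a link, so $e$ is blocked.
\item If $e$ is blocked in $X$, it is still blocked.
\item If $e$ is vetoed in $X$, the fragment that it seals does not contain $g$, since $g$ is exposed at
time $t$. This path is still present, so $e$ is blocked or vetoed.
\end{itemize}
This proves (i). Only in the last case can $e$ be vetoed in $X\cup W$, and then the path joining its
points is the same in both runs. This proves (ii).

For (iii), note that at time $t'$ the pair $g$ is either not yet accepted in $X$ or exposed. So it does
not lie on the part of the fragment of $x$ that runs from $x$ to $b_{i(\rho)}$. By (i), this part is
present in $X\cup W$ at time $t'$, and the degree of $x$ is unchanged. By (ii), $g_{i(\rho)}$ is still
exposed.
\end{proof}

\subsection{Existence of wirings}

Partition $\R^d$ into a grid of half-open cubes of side $D>4r$, called \emph{blocks}. For a block $V$,
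let $3V$ and $5V$ be the concentric half-open cubes of sides $3D$ and $5D$. A \emph{block path} is a
sequence of distinct blocks in which consecutive blocks have intersecting closures.

Given an integer $K$, call $V$ \emph{good} for $X$ if
\begin{itemize}
\item $X$ has at most $K$ points in $5V$, and
\item for all $u\in X\cap V$ and $u'\in X$ with $0<|u-u'|\le r$, the wirings for $(u,u')$ that lie in
$3V$ and have at most $K$ points have measure at least $1/K$.
\end{itemize}
Here the measure is Lebesgue measure on $(\R^d)^{w+w'}$, summed over $w$ and $w'$. Points outside $5V$
are too far away to violate (W1) or (W2), so goodness depends only on $X\cap5V$.

\begin{lemma}\label{lem:blocks}
There are $D$ and $K$, depending only on $d,r,\Lambda$, with the following property. For a homogeneous
Poisson process of intensity $\lambda\le\Lambda$ and any $h\ge1$, the probability that some block path
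of $h$ blocks, starting at a given block, has fewer than $h/2$ good blocks is at most $e^{-h}$.
\end{lemma}

\begin{proof}
We first show that if $V$ contains a ball of radius $2r$ free of points of $X$, then $V$ is good for
all large $K$. There are finitely many pairs $(u,u')$ to consider; fix one. In the concentric open ball
of radius $r$ choose $z,z'$ with $|z-z'|>r$, so that neither lies on a line through two other points of
$(X\cap5V)\cup\{z,z'\}$. If the segments $[u,z]$ and $[u',z']$ meet, they are the diagonals of a convex
quadrilateral, and exchanging $z$ and $z'$ makes them disjoint. The two segments lie in the interior of
$3V$ and contain no points of $X$ other than $u,u'$.

For small $\gamma>0$, divide each segment into equal pieces of length between $\gamma$ and $3\gamma/2$.
Nonconsecutive division points on one segment are at least $2\gamma$ apart. The other non-link pairs in
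(W1) have lengths bounded below independently of $\gamma$. So for small $\gamma$ we obtain a wiring with
tips $z,z'$. Conditions (W1) and (W2) are open, so the wirings have positive measure, as required.

Choose $\eta>0$ so that $2\cdot3^d\,\eta^{1/(2\cdot5^d)}\le e^{-1}$. Take $D$ so large that $V$ contains an
empty ball of radius $2r$ with probability at least $1-\eta/2$, for every $\lambda\le\Lambda$. The
probability that there is such a ball but $V$ is not good tends to 0 as $K\to\infty$. The convergence
is uniform in $\lambda\le\Lambda$, because on $5V$ the Poisson law of intensity $\lambda$ has density at
most $e^{\Lambda(5D)^d}$ with respect to that of intensity $\Lambda$. So we can fix $K$ such that each
block is good with probability at least $1-\eta$.

Among any $h/2$ or more blocks there are at least $h/(2\cdot5^d)$ whose cubes $5V$ are disjoint, and
these are good independently. There are at most $3^{dh}$ block paths to consider, each with $2^h$
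subsets. The union bound gives $3^{dh}2^h\eta^{h/(2\cdot5^d)}\le e^{-h}$.
\end{proof}

We will also use the Mecke formula \cite[Chapter 4]{LP}. For a Poisson process $\Pi$ of intensity
$\lambda$ on a bounded set $Q$ and a measurable function $\Phi\ge0$, it states that
\begin{equation}\label{eq:mecke}
\E\sum_{v}\Phi(\Pi\setminus v,v)=\lambda^w\int_{Q^w}\E\,\Phi(\Pi,v)\dd v ,
\end{equation}
where the sum is over the $w$-tuples $v$ of distinct points of $\Pi$.

\section{Proof of the theorem}

In the first two steps $m$ is a large integer and $p:=d(d+3)+1$. The constants $C,c>0$ may change from
line to line. They, and the required size of $m$, depend only on $d,r,\Lambda$.

\subsection{First step: Estimate of the skeleton}

We need a bound that holds at several places simultaneously, whatever the configuration is elsewhere.

\begin{lemma}\label{lem:tail}
Let $m$ be large and let $Q_1,\dots,Q_k$ be disjoint cubes. For each $l$ fix points $x_l,y_l$ with
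$B(x_l,2m)\subset Q_l$ and $t_l:=|x_l-y_l|\in(0,r]$. Let $X$ consist of these points, of independent
homogeneous Poisson processes on the $Q_l$ with intensities in $[1/\Lambda,\Lambda]$, and of an
arbitrary fixed configuration outside $\bigcup_lQ_l$. Then
\[
\pr\Bigl(\bigcap_{l=1}^kA(x_l,t_l,m)\Bigr)\le m^{-pk}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Number the cubes so that $t_k$ is the largest of
the times. Write $x=x_k$, $y=y_k$, $t=t_k$, and let $\Pi$ be the Poisson process on $Q_k$, of intensity
$\lambda$. Put
\[
\mathcal R:=\bigcap_{l<k}A(x_l,t_l,m),\qquad b:=m^{-p(k-1)}.
\]
The induction hypothesis allows any configuration in $Q_k$, so $\pr(\mathcal R\mid\Pi)\le b$.

Let $J=p+2$, and for $1\le j\le J$ define
\[
\rho_j:=jm/J,\qquad\mathcal A_j:=\mathcal R\cap A(x,t,\rho_j).
\]
We will show that for $1\le j<J$
\begin{equation}\label{eq:rec}
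\pr(\mathcal A_{j+1})\le\frac Cm\,\pr(\mathcal A_j)+b\,e^{-cm}.
\end{equation}
Since $\pr(\mathcal A_1)\le b$, this gives, for large $m$,
\[
\pr(\mathcal A_J)\le b\bigl((C/m)^{p+1}+Je^{-cm}\bigr)\le b\,m^{-p},
\]
which completes the induction.

Let $h=\lfloor m/(2JD\sqrt d)\rfloor$. Let $\mathcal G$ be the event that every block path of $h$ blocks,
all meeting $B(x,m+2r)$, has at least $h/2$ blocks that are good for $\Pi$. For these blocks
$5V\subset Q_k$. By Lemma~\ref{lem:blocks}, $\pr(\mathcal G^c)\le Cm^de^{-h}$. As $\mathcal G$ is
determined by $\Pi$,
\begin{equation}\label{eq:env}
\pr(\mathcal R\cap\mathcal G^c)\le b\,e^{-cm}.
\end{equation}

Fix $j<J$. For $X\in\mathcal A_{j+1}$, let $g_i=\{a_i,b_i\}$ be the exposed edges of the fragment of $x$
at time $t$. Call $(i,W)$ a \emph{cut} of $X$ if
\begin{itemize}
\item $i(\rho_j)<i\le i(\rho_{j+1})$ and $g_i$ is cuttable,
\item the block $V$ containing $a_i$ is good for $X$, and
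\item $W$ is a wiring for $(a_i,b_i)$ that lies in $3V$ and has at most $K$ points.
\end{itemize}
A configuration outside $\mathcal A_{j+1}$ has no cuts. We count cuts in two ways.

\emph{There are many cuts.} Suppose that $\mathcal A_{j+1}\cap\mathcal G$ holds, and consider the points
$a_i$ of the cuttable edges with $i(\rho_j)<i\le i(\rho_{j+1})$. By (\ref{eq:first}) they lie in
$B(x,m+2r)$. By Lemma~\ref{lem:skeleton}(ii), consecutive ones are at most $4r<D$ apart, the first is
within $\rho_j+6r$ of $x$, and the last is at least $\rho_{j+1}-2r$ from $x$. After loops are erased,
their blocks form a block path of at least $(m/J-8r)/(D\sqrt d)\ge h$ blocks. At least $h/2$ of these
are good for $\Pi$. They are also good for $X$, except possibly the at most $2\cdot5^d$ blocks for which
$5V$ contains $x$ or $y$. So at least $cm$ indices $i$ satisfy the first two conditions, and for each of
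them the permitted wirings have measure at least $1/K$. Since $\lambda^{w+w'}\ge\Lambda^{-K}$,
\begin{equation}\label{eq:many}
\begin{split}
I&:=\E\sum_{w+w'\le K}\lambda^{w+w'}\int\#\{i:(i,W)\text{ is a cut of }X\}\dd W\\
&\ge cm\,\pr(\mathcal A_{j+1}\cap\mathcal G).
\end{split}
\end{equation}

\emph{Each outcome arises from few cuts.} By (\ref{eq:mecke}), $I$ is the expected number of pairs
$(i,W)$ such that $W$ consists of points of $\Pi$ and $(i,W)$ is a cut of $X\setminus W$.

If such a pair exists, then $X\in\mathcal A_j$. Indeed, Lemma~\ref{lem:cut}(iii) applies to
$A(x,t,\rho_j)$ because $i>i(\rho_j)$. It applies to $A(x_l,t_l,m)$ for $l<k$ because $t_l\le t$, the cut
edge lies in $Q_k$, and the point and the edges to be avoided lie in $B(x_l,m+3r)\subset Q_l$.

Moreover, the number of such pairs is bounded by a constant. By Lemma~\ref{lem:cut}(i), the fragment
of $x$ in $X$ at time $t$ ends with $a_i,v_1,\dots,v_w$. So $a_i$ is one of its last $K+1$ vertices. Once
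$a_i$ is chosen, its block $V$ is known. The points of $W$ are then among the at most $2K$ points of $X$
in $5V$, and $a_i$ and $W$ determine $i$.

Thus $I\le C\,\pr(\mathcal A_j)$. Together with (\ref{eq:env}) and (\ref{eq:many}), this proves
(\ref{eq:rec}).
\end{proof}

\subsection{Second step: Comparison with a single cube}\label{sec:second}

Let $L:=m^{d+3}$. Call a cube $Q$ of side $L$ \emph{quiet} for $X$ if there are no $x,y\in X$ with
$B(x,2m)\subset Q$ and $0<|x-y|<r$ for which $A(x,|x-y|,m)$ holds.

Let $X$ consist of independent homogeneous Poisson processes on disjoint cubes $Q_1,\dots,Q_k$ of side
$L$, with intensities in $[1/\Lambda,\Lambda]$, and of an independent configuration outside these cubes.
We condition on the latter and count the offending pairs, one in each cube. By (\ref{eq:mecke}) and
Lemma~\ref{lem:tail},
\begin{equation}\label{eq:quiet}
\pr(\text{none of }Q_1,\dots,Q_k\text{ is quiet for }X)\le(CL^dm^{-p})^k=(C/m)^k .
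\end{equation}

Put $\kappa:=m^{d+1}$. A \emph{chain} is a sequence of disjoint pairs $\{x_i,y_i\}$, $1\le i\le\kappa$,
whose lengths are less than $r$ and strictly decreasing, and such that $|x_{i+1}-x_i|\le3m$. Consider a
homogeneous Poisson process of intensity at most $\Lambda$ on a cube of side $L$. When chains are
counted by (\ref{eq:mecke}), the ordering of the lengths contributes a factor $1/\kappa!$. So for large
$m$
\begin{equation}\label{eq:chain}
\pr(\text{there is a chain})\le L^d\,\frac{(Cm^d)^\kappa}{\kappa!}\le L^d\,(Ce/m)^\kappa\le\frac1m .
\end{equation}

\begin{lemma}\label{lem:local}
Let $Q$ be a cube of side $L$ and let $Y=X\cap Q$. Suppose that every pair of $Y$ has a positive length
shared by no other pair of $X$, that $Q$ is quiet for both $X$ and $Y$, and that $Y$ contains no chain.
Then, with $C_0$ depending only on $d$ and $r$,
\[
|N_r(X;Q)-N_r(Y)|\le C_0L^d/m .
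\]
\end{lemma}

\begin{proof}
Call a pair of $Y$ \emph{disputed} if its length is less than $r$ and its statuses in the runs on $X$
and on $Y$ differ. Let $e=\{x,y\}$ be disputed, with $B(x,2m)\subset Q$. We claim that $B(x,2m)$ contains
a shorter disputed pair.

Suppose not. When $e$ is examined, $x$ and $y$ have the same degrees in both runs. So $e$ is blocked in
neither, and must be vetoed in one and accepted in the other. In the run where it is vetoed, $x$ and $y$
are the ends of a fragment at time $|x-y|$. As $Q$ is quiet, the skeleton of this fragment lies in
$B(x,m+2r)\subset B(x,2m)$. Its steps are shorter than $e$ and are accepted or vetoed, so they are
accepted or vetoed in the other run too. In either case the two points of a step are connected. Hence
$x$ and $y$ are already connected in the other run, and $e$ cannot be accepted there. This proves the
claim.

Now suppose that a point $z_1\in Y$, at distance more than $3m\kappa$ from $\partial Q$, belongs to a
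disputed pair. Repeated use of the claim gives disputed pairs of strictly decreasing lengths,
containing points $z_1,\dots,z_s$ respectively, such that $|z_{i+1}-z_i|\le2m$ and $z_s$ is within $2m$
of $\partial Q$.

We thin this sequence. Put $x_1=z_1$. Given $x_j$, let $i$ be the last index with $|z_i-x_j|\le m$, and
put $x_{j+1}=z_{i+1}$ if $i<s$. The steps have length at most $3m$, and the procedure stops only within
$3m$ of $\partial Q$. So it produces at least $\kappa$ points. They are more than $m>2r$ apart, so their
pairs are disjoint. We have found a chain, which is a contradiction.

Thus the degrees at time $r$ agree in the two runs, except within distance $3m\kappa=3L/m$ of
$\partial Q$. This layer can be covered by $C_0L^d/m$ sets of diameter less than $r$, and
(\ref{eq:pack}) finishes the proof.
\end{proof}

We take $C_0$ so large that, by (\ref{eq:pack}), also $N_r(X;Q)\le C_0L^d$ for every configuration $X$
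and every cube $Q$ of side $L$.

\subsection{Third step: End of proof}

\emph{Proof of (a).} Fix $r$ and $\mu$. For $\lambda\ge0$ let
\[
\psi_m(\lambda):=L^{-d}\,\E N_r(\Pi),
\]
where $\Pi$ is a Poisson process of intensity $\lambda$ on a cube of side $L=m^{d+3}$. The function
$\psi_m$ is continuous, and $0\le\psi_m(\lambda)\le\min(\lambda,C_0)$.

Let $\delta\in(0,1)$. Choose a cube $S$, of volume $|S|$, with $\mu(S^c)<\delta$, and put
$\Lambda=(1+|S|)/\delta$. Then fix any $m$ that is sufficiently large in terms of these choices. Below, a
statement holds \emph{with overwhelming probability} if it fails with probability at most $e^{-cn}$ for
all large $n$, where $c>0$ may now depend on everything except $n$.

Let $\nu_n$ be a Poisson variable of mean $n$, independent of the $Z_i$, and let
$X=n^{1/d}\mathcal Z_{\nu_n}$. This is a Poisson process. Partition $\R^d$ into a grid of cubes of side
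$L$, and let $\mathcal Q$ be the set of those meeting $n^{1/d}S$. Their number $T$ satisfies
$TL^d/n\to|S|$.

For $Q\in\mathcal Q$, let $\lambda_Q$ be the average of $f$ over $n^{-1/d}Q$. With $\mu_s$ the singular
part of $\mu$, put
\[
\varepsilon_Q:=\int_Q|f(n^{-1/d}y)-\lambda_Q|\dd y+n\,\mu_s(n^{-1/d}Q).
\]
This is the variation norm of the difference between the intensity measure of $X$ on $Q$ and
$\lambda_Q$ times Lebesgue measure. So we can construct Poisson processes $\Pi_Q$ of intensity
$\lambda_Q$ on $Q$ such that $\pr(X\cap Q\ne\Pi_Q)\le\varepsilon_Q$ and the pairs $(X\cap Q,\Pi_Q)$ are
independent of each other and of the rest of $X$.

By Lebesgue's differentiation theorem, for almost every $z\in S$ the cube $Q$ containing $n^{1/d}z$
satisfies $\lambda_Q\to f(z)$ and $\varepsilon_Q\to0$ as $n\to\infty$. By bounded convergence, only $o(n)$
cubes have $\varepsilon_Q>1/m$, and
\[
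\frac1n\sum_{Q\in\mathcal Q}\E N_r(\Pi_Q)=\frac{L^d}{n}\sum_{Q\in\mathcal Q}\psi_m(\lambda_Q)
\longrightarrow\int_S\psi_m(f(z))\dd z .
\]
The variables $N_r(\Pi_Q)$ are independent and at most $C_0L^d$, and $\int_{S^c}\psi_m(f)<\delta$. So
Hoeffding's inequality gives, with overwhelming probability,
\begin{equation}\label{eq:sum}
\Bigl|\frac1n\sum_{Q\in\mathcal Q}N_r(\Pi_Q)-\int_{\R^d}\psi_m(f(z))\dd z\Bigr|\le2\delta .
\end{equation}

We next compare this sum with $N_r(X)$. Call $Q$ \emph{regular} if $\varepsilon_Q\le1/m$ and
$\lambda_Q\in[1/\Lambda,\Lambda]$, and \emph{sparse} if $\varepsilon_Q\le1/m$ and $\lambda_Q<1/\Lambda$.
Since $\sum_Q\lambda_QL^d\le n$, at most $\delta n/L^d+o(n)$ cubes are neither. Consider three further
kinds of exceptional cubes:
\begin{enumerate}
\item $Q$ is regular, and either $X\cap Q\ne\Pi_Q$ or $Q$ is not quiet for $X$;
\item $Q$ is regular, and either $\Pi_Q$ contains a chain or $Q$ is not quiet for $\Pi_Q$;
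\item $Q$ is sparse and $X\cap Q\ne\Pi_Q$.
\end{enumerate}
For each kind, any $k$ given cubes are all of that kind with probability at most $(C/m)^k$, where
$C=C(d,r,\Lambda)$. For the last two kinds this follows from independence, (\ref{eq:chain}), and
(\ref{eq:quiet}) for a single cube.

For the first kind, specify the $j$ cubes among the given ones on which $X\cap Q\ne\Pi_Q$. Let $X'$ be
obtained from $X$ by replacing $X\cap Q$ with $\Pi_Q$ in the other $k-j$ cubes. On the event in question
$X'=X$, so none of these $k-j$ cubes is quiet for $X'$. We condition on everything outside them and
apply (\ref{eq:quiet}) to $X'$. The total probability is at most
\[
\sum_{j=0}^k\binom kj m^{-j}(C/m)^{k-j}=\bigl((C+1)/m\bigr)^k .
\]

It follows that, for each kind, there are more than $\delta n/L^d$ such cubes with probability at most
$2^T(C/m)^{\delta n/L^d}$. Since $T\le2|S|n/L^d$ for large $n$, this is at most $e^{-T}$ if $m$ was chosen
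large enough.

We can now collect the errors. The following bounds hold with overwhelming probability.
\begin{itemize}
\item At most $5\delta n/L^d$ cubes are exceptional or are neither regular nor sparse. For each of them
$|N_r(X;Q)-N_r(\Pi_Q)|\le C_0L^d$.
\item Lemma~\ref{lem:local} applies to all other regular cubes, since its condition on lengths holds
almost surely when $X\cap Q=\Pi_Q$. Their total error is at most $C_0TL^d/m\le\delta n$.
\item For every other sparse cube, both $N_r(X;Q)$ and $N_r(\Pi_Q)$ are at most the number of points of
$\Pi_Q$. Summed over all sparse cubes, this number is Poisson with mean at most
$TL^d/\Lambda\le2\delta n$, so it is at most $3\delta n$.
\item At most $2\delta n$ points of $X$ lie outside the cubes of $\mathcal Q$.
\end{itemize}
We combine these bounds with (\ref{eq:sum}) and condition on $\nu_n=n$, an event of probability of order
$n^{-1/2}$. Thus, for every $\delta$ and every sufficiently large $m$, with overwhelming probability
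\begin{equation}\label{eq:main}
\Bigl|\frac{N_{rn^{-1/d}}(\mathcal Z_n)}{n}-\int_{\R^d}\psi_m(f(z))\dd z\Bigr|\le(5C_0+8)\,\delta .
\end{equation}

The random variable in (\ref{eq:main}) does not depend on $m$. Hence the numbers $\int\psi_m(f)$ form a
Cauchy sequence, and (a) holds with their limit in place of the stated integral.

It remains to identify this limit. Let $\varphi(r)$ be its value for the uniform law on the unit cube.
It lies in $[0,1]$ and is nonincreasing in $r$. For the uniform law on a cube of volume $1/\lambda$, the
limit is $\lim_m\psi_m(\lambda)/\lambda$, and by scaling it is also $\varphi(r\lambda^{1/d})$. Therefore
\[
\psi_m(\lambda)\longrightarrow\lambda\,\varphi(r\lambda^{1/d})\qquad\text{for every }\lambda>0 .
\]
Since $0\le\psi_m(f)\le f$, dominated convergence completes the proof of (a).

\medskip
\emph{Proof of (b).} Let $u(r)$ be the integral in (a), and put
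\[
u_n(r):=\frac{N_{rn^{-1/d}}(\mathcal Z_n)-1}{n},\qquad M_n:=\frac1n\sum_{i=1}^n|Z_i|^q .
\]
By (\ref{eq:length}),
\begin{equation}\label{eq:final}
0\le\frac{G(\mathcal Z_n)}{n^{1-1/d}}-\int_0^\infty u_n(r)\dd r\le\frac{2(nM_n)^{1/q}}{n^{1-1/d}} .
\end{equation}
There is a constant $M$ such that almost surely $M_n\le M$ for all large $n$. If $\mu$ has compact
support, we can choose $M$ so that this holds for all $n$. Since $1/q<1-1/d$, the right-hand side of
(\ref{eq:final}) then tends to 0.

By (\ref{eq:pack}), $N_t(\mathcal Z_n;B(0,R))\le1+C_d(R/t)^d$ for all $R,t>0$, where $C_d$ depends only on
$d$. At most $nM_nR^{-q}$ points lie outside this ball. Taking $t=rn^{-1/d}$ and $R=r^{d/(d+q)}$, we find
that whenever $M_n\le M$,
\[
0\le u_n(r)\le\min\bigl(1,(C_d+M)\,r^{-dq/(d+q)}\bigr).
\]
This bound is integrable because $q>d/(d-1)$. By (a), it also holds for $u$.

The functions $u_n$ and $u$ are nonincreasing. Given $\varepsilon>0$, we can therefore cut off both ends
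of the integrals and use upper and lower Riemann sums in between. We obtain a finite set of values of
$r$ and a number $\varepsilon'>0$, independent of $n$, with the following property: if $M_n\le M$ and
$|u_n-u|\le\varepsilon'$ on that set, then $|\int u_n-\int u|\le\varepsilon$. By (a), the condition on the
finite set fails with exponentially small probability. Finally,
\[
\int_0^\infty u(r)\dd r=\int_{\{f>0\}}f(z)\int_0^\infty\varphi\bigl(rf(z)^{1/d}\bigr)\dd r\dd z
=\beta\int_{\R^d}f(z)^{1-1/d}\dd z .
\]
With (\ref{eq:final}) and the Borel--Cantelli lemma, this proves both assertions of (b).

For the unit cube we have $u=\varphi$, so $\beta$ is finite. The greedy tour is at least as long as the
optimal one, so $\beta\ge\beta_{\mathrm{opt}}>0$ by \cite{BHH}. The theorem is proved. \qed

\end{document}
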